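\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ux}{\underline x}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\uZ}{\underline Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\cx}{\C\langle\ux\rangle}
\newcommand{\sa}{{\rm sa}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
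\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform denominators for trace-positive polynomials]{Uniform denominators for trace-positive noncommutative polynomials and the graded tracial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho=1+x_1^2+\cdots+x_n^2$. A noncommutative polynomial of degree $2d$ is strictly trace-positive if its trace dominates a positive multiple of the trace of $\rho^d$ on all self-adjoint tuples in tracial von Neumann algebras. This paper proves that every such polynomial is exactly a sum of hermitian squares and commutators, once a root of $\rho$ and its inverse are adjoined to the free algebra. This is the tracial counterpart of Reznick's solution of Hilbert's 17th problem with uniform denominators. No norm constraints are imposed on the operators. By a known undecidability theorem, no verifiable type of certificate can dispense with strictness.

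The result extends to all trace inequalities built from sums, products and positive rational powers, such as the Araki--Lieb--Thirring inequality and Lieb's concavity theorem. Each of them has a certificate by squares and commutators, up to an arbitrarily small error of the same degree.

The certificates come from the solution of a graded tracial moment problem. A positive trace that is defined in a single degree is continued analytically in the exponents, and then approximated by joint distributions of bounded operators.
\end{abstract}

\maketitle

\section{Introduction}

A trace vanishes on commutators and is nonnegative on hermitian squares. The tracial version of Hilbert's 17th problem asks to what extent these two facts account for all trace inequalities. The inequalities that matter in noncommutative $L^p$-spaces and in quantum information are typically homogeneous, and place no bound on the size of the operators. This paper shows that in this unconstrained setting the two facts suffice for every strict inequality, provided that one may extract roots.

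Let $\cx$ be the free $*$-algebra of noncommutative (nc) polynomials in self-adjoint variables $x_1,\dots,x_n$, and let
$$\rho=1+x_1^2+\cdots+x_n^2 .$$
A self-adjoint $f\in\cx$ is {\bf trace-positive} if $\tau(f(\uX))\ge0$ for every tracial von Neumann algebra $(\cF,\tau)$ and every $\uX\in\cF_\sa^n$. If $f$ has degree $2d$ and $f-\ve\rho^d$ is trace-positive for some $\ve>0$, then $f$ is {\bf strictly trace-positive}. These polynomials form the interior of the cone of trace-positive polynomials of degree at most $2d$.

In commuting variables, Artin's theorem writes a nonnegative polynomial as a sum of squares of rational functions. Reznick \cite{Rez} proved that for $f\ge\ve\rho^d$ a power of $\rho$ serves as the denominator, and Putinar and Vasilescu \cite{PV} connected this with the moment problem. For positive semidefiniteness of nc polynomials and rational functions, Hilbert's problem was solved in \cite{Hel,McC,Vol}. For trace positivity, exact certificates are known for strictly positive polynomials on bounded domains \cite{KS,KMV}. Globally they are known for special classes in two variables \cite{BK1,Qua,KSV,Ker}.

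The first general results on global trace positivity are due to Klep, Scheiderer and Vol\v ci\v c \cite{KSV}, and they are our starting point. They show that trace-positive polynomials form the closure of the cone $\cK$ of sums of hermitian squares and commutators with denominators $1+x_j^2$. They also show that a trace-positive polynomial becomes a sum of squares and commutators after a small perturbation of large degree. Neither statement certifies the given polynomial, and $\cK$ misses some strictly trace-positive polynomials (Example \ref{ex:motzkin}). In the other direction, Mehta, Slofstra and Zhao \cite{MSZ} proved that trace positivity is coRE-hard. Hence no type of certificate that an algorithm can verify exists for all trace-positive polynomials. This leaves the question of a tracial Reznick theorem.

The difficulty lies at infinity, where perturbations of higher degree dominate $f$. In commuting variables one divides by $\rho^d$ and works on a sphere. Under a trace this is not possible, since $\tau(f)\ge0$ says nothing about $\tau(\rho^{-d}f)$. The spectrum of $\rho(\uX)$ can spread over arbitrarily many scales, and the operators $X_j$ couple these scales with each other.

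\subsection{Main results}

Let $\cR$ be the $*$-algebra obtained from $\cx$ by adjoining the powers $\rho^t$ for $t\in\Q$. Its elements can be evaluated at every self-adjoint tuple, because $\rho(\uX)\ge1$.

\begin{thmA}\label{t:a}
For a self-adjoint $f\in\cx$ of degree at most $2d$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ is trace-positive;
\item for every $\ve>0$, $f+\ve\rho^d$ is a sum of hermitian squares and commutators in $\cR$.
\end{enumerate}
In particular, every strictly trace-positive polynomial is a sum of hermitian squares and commutators of polynomials in $x_1,\dots,x_n,\rho^{1/N},\rho^{-1/N}$ for some $N\in\N$.
\end{thmA}

This is Theorem \ref{t:main} below. It characterizes the limits of truncated tracial moment sequences (Corollary \ref{c:moment}). It also yields a convergent semidefinite hierarchy for unconstrained trace minimization (Corollary \ref{c:opt}), and a P\'olya theorem for products of traces (Corollary \ref{c:polya}).

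For homogeneous polynomials, roots and denominators can be traded for one additional noncommuting variable.

\begin{thmA}\label{t:b}
A self-adjoint homogeneous $f\in\cx$ of degree $2d$ is trace-positive if and only if for every $\ve>0$ there is $N\in\N$ such that
$$f\big(y^Nx_1y^N,\dots,y^Nx_ny^N\big)+\ve\Big(y^{4dN}+\sum_{j=1}^n(yx_jy)^{2dN}\Big)$$
is a sum of hermitian squares and commutators in the free algebra $\C\langle\ux,y\rangle$.
\end{thmA}

See Theorem \ref{t:free}. Most classical trace inequalities are not polynomial. A \emph{radical polynomial} is a function built from the variables by linear combinations, products, adjoints and the operations $a\mapsto|a|^r$ with $r\in\Q_{>0}$, nested arbitrarily. Its degree is computed in the obvious way. Allowing also $a\mapsto(1+|a|)^{-1}$ gives the \emph{regular radical functions}.

\begin{thmA}\label{t:c}
A self-adjoint radical polynomial $f$ of degree at most $p\in\Q_{>0}$ is trace-positive if and only if, for every $\ve>0$, $f+\ve\rho^{p/2}$ is a sum of hermitian squares and commutators of regular radical functions.
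\end{thmA}

Theorem \ref{t:c} is proved as Theorem \ref{t:radical}. It covers the quasi-normed range of exponents as well. Our proofs give no bound on $N$ or on the size of the certificates. Moreover, von Neumann algebras cannot be replaced by matrix algebras in Theorem \ref{t:a}, because Connes' embedding problem has a negative answer \cite{JNVWY}; see \cite[Proposition 6.4]{KSV} and \cite{WZ}.

All three theorems rest on Theorem \ref{t:moment}, which solves a graded tracial moment problem. A functional that separates $f+\ve\rho^d$ from the cone of certificates is defined only up to degree $2d$, so the Gelfand--Naimark--Segal construction does not apply to it. We view its values as correlation functions of points on a circle, where the arc lengths are the exponents of $\rho$. We show that these functions extend holomorphically to complex exponents. Fourier integrals of the extensions then define spectral cutoffs of $\rho$, and an average over scales recovers the functional from bounded operators.

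This strategy draws on several known ideas. Lemma \ref{l:young} is an algebraic form of the chessboard estimate \cite{FILS}. The continuation is modeled on the analyticity of KMS states \cite{Ara} and their reconstruction from imaginary time \cite{KL,BF}. The cutoffs imitate the crossed product behind Haagerup's $L^p$-spaces \cite{Haa}, and the averaging plays the role of his reduction theorem \cite{HJX}. Our functionals are defined only at distinct rational points and come with no continuity, so we give direct proofs and do not invoke these results.

\section{Preliminaries}

This section fixes notation and records three standard facts.

\subsection{Squares, commutators and fractional powers}

A \emph{tracial von Neumann algebra} $(\cF,\tau)$ is a von Neumann algebra with separable predual and a faithful normal tracial state. For a complex $*$-algebra $\cB$, let $\Sigma^2\cB$ be the cone of finite sums of elements $bb^*$, and let $[\cB,\cB]$ be the span of commutators. Put
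$$\Theta^2\cB=\big(\Sigma^2\cB+[\cB,\cB]\big)\cap\cB_\sa .$$
We write $a\sim b$ if $a-b\in[\cB,\cB]$, and $a\preceq b$ if $b-a\in\Theta^2\cB$. Also, $\re a=\frac12(a+a^*)$.

The algebra $\cR$ is generated by $\cx$ and self-adjoint symbols $\rho^t$, $t\in\Q$, subject to
$$\rho^0=1,\qquad\rho^1=\rho,\qquad\rho^s\rho^t=\rho^{s+t}.$$
Evaluation at $\uX\in\cF^n_\sa$ extends to $\cR$ by functional calculus. Since matrix evaluations separate nc polynomials, $\cx$ embeds into $\cR$. Every element of $\Theta^2\cR$ has nonnegative trace at every tuple. If a polynomial with real coefficients has a certificate, then averaging with the complex conjugate gives a certificate with real coefficients.

\subsection{Moments and separation}

\begin{enumerate}[(F1)]
\item Let $\varphi$ be a linear functional on $\cx$ that vanishes on commutators and is nonnegative on hermitian squares. Suppose $|\varphi(w)|\le C^{|w|+1}$ for some $C$ and all words $w$. Then $\varphi(p)=\varphi(1)\tau(p(\uX))$ for some $(\cF,\tau)$ and $\uX\in\cF^n_\sa$. This is the Gelfand--Naimark--Segal construction, where the growth condition makes the operators bounded; see \cite{Had,KS}.
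\item (Bernstein--Widder \cite{Wid,Akh}.) Let $\kappa$ be continuous on $(-2r,2r)$, and suppose the kernel $\kappa(s+s')$ is positive semidefinite on $(-r,r)$. Then $\kappa(t)=\int_\R e^{t\lambda}\,d\mu(\lambda)$ for a positive measure $\mu$.
\item Let $K$ be a convex cone in a real vector space $V$, and let $e\in K$ be an \emph{order unit}, meaning that $V=K-\R_{\ge0}e$. If $v\notin K$, then some linear functional $\phi$ satisfies $\phi(K)\subseteq\R_{\ge0}$, $\phi(e)=1$ and $\phi(v)\le0$ \cite[Section III.1]{Bar}.
\end{enumerate}

\section{Sums of hermitian squares with fractional denominators}

In this section we prove two classical trace inequalities at the level of certificates. They provide an order unit for the part of $\cR$ in which our certificates are found.

\begin{lem}\label{l:young}
Let $m$ be even and $a_1,\dots,a_m\in\cB$. Then
$$\re(a_1\cdots a_m)\preceq\frac1m\sum_{l=1}^m(a_la_l^*)^{m/2}.$$
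The certificate uses only squares $(u-v)(u-v)^*$, where $u,v$ are words of length $m/2$ in the $a_l,a_l^*$, and commutators of two such words of total length $m$.
\end{lem}

\begin{proof}
Treat $a_l,a_l^*$ as free letters. For a word $w=c_1\cdots c_m$ let
$$E(w)=\frac1m\sum_{l=1}^m(c_lc_l^*)^{m/2}-\re w .$$
Let $\ell(w)$ be the largest length of an alternating subword $cc^*cc^*\cdots$ in a cyclic permutation of $w$. If $\ell(w)=m$, then $E(w)\sim0$. Otherwise choose a cyclic permutation $uv^*$ of $w$ such that $|u|=|v|=m/2$ and $u$ ends with an alternating word of length $\min\{\ell(w),m/2\}$. Then $\ell(uu^*)\ge\min\{2\ell(w),m\}$ and
\begin{equation}\label{e:walk}
E(w)\sim\tfrac12E(uu^*)+\tfrac12E(vv^*)+\tfrac12(u-v)(u-v)^* .
\end{equation}
Consider the random walk that moves from $w$ to $uu^*$ or $vv^*$ with equal probabilities. It can reach a word with $\ell=m$ from every state. Hence its transition matrix $P$, restricted to the words with $\ell<m$, has spectral radius less than $1$. The matrix $(I-P)^{-1}=\sum_rP^r$ has nonnegative entries, and solving the finite system \eqref{e:walk} for the $E(w)$ proves the claim.
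\end{proof}

\begin{lem}\label{l:mono}
If $\cB$ is unital and $A,B\in\Sigma^2\cB$, then $A^r\preceq(A+B)^r$ for all $r\in\N$.
\end{lem}

\begin{proof}
We have $(A+B)^r-A^r\sim r\int_0^1B(A+sB)^{r-1}\,ds$. By Gaussian quadrature, the integral is a positive combination of finitely many values of the integrand. Powers of sums of hermitian squares are sums of hermitian squares, and $aa^*bb^*\sim(b^*a)(b^*a)^*$.
\end{proof}

Let $\cG$ be the complex vector space whose basis consists of the formal \emph{monomials}
$$D^{t_0}b_{j_1}D^{t_1}\cdots b_{j_k}D^{t_k},\qquad k\ge0,\quad j_l\in\{0,\dots,n\},\quad t_l\in\Q_{>0}.$$
It is a nonunital $*$-algebra under concatenation, with $D^sD^t=D^{s+t}$ and with the involution that reverses monomials. Let $\cG_t$ be the span of the monomials with $t_0+\cdots+t_k=t$. Thus $\cG_s\cG_t\subseteq\cG_{s+t}$.

Given $d\in\N$, put
$$\delta=\frac1{2d},\qquad\bx_j=D^{\delta/2}b_jD^{\delta/2}\in\cG_\delta,\qquad\bx=(\bx_0,\dots,\bx_n).$$
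Define a $*$-homomorphism $\pi:\cG\to\cR$ by the substitution
$$D^t\mapsto\rho^{dt},\qquad b_0\mapsto\rho^{-1/2},\qquad b_j\mapsto\rho^{-1/4}x_j\rho^{-1/4}\quad(j\ge1).$$
Then $\pi(\bx_0)=1$ and $\pi(\bx_j)=x_j$ for $j\ge1$. So $\pi(\cG_1)$ contains all nc polynomials of degree at most $2d$.

\begin{lem}\label{l:unit}
If $w\in\cG_1$ is a monomial and $\omega\in\C$ has modulus $1$, then $\re(\omega\pi(w))\preceq\rho^d$ in $\cR$.
\end{lem}

\begin{proof}
Let $c_0=\rho^{-1/2}$ and $c_j=x_j\rho^{-1/2}$ for $j\ge1$. Then $\sum_{j=0}^nc_j^*c_j=1$, and $b_j$ is sent to $\rho^{-1/4}c_j\rho^{1/4}$. Let $m$ be an even common denominator of the exponents in $w$. Put $y=\rho^{d/m}$ and $a_j=c_jy$. Modulo commutators, $\pi(w)$ is a product of $m$ factors from $y,a_0,\dots,a_n$. Since $\sum_ja_j^*a_j=y^2$, Lemma \ref{l:mono} gives
$$(a_ja_j^*)^{m/2}\sim(a_j^*a_j)^{m/2}\preceq y^m=\rho^d .$$
Absorb $\omega$ into the first factor and apply Lemma \ref{l:young}.
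\end{proof}

\section{Analytic continuation of graded traces}\label{s:cont}

A {\bf graded trace} is a linear functional $L:\cG_1\to\C$ such that
\begin{enumerate}[(G1)]
\item $L(ab)=L(ba)$ for $a\in\cG_t$, $b\in\cG_{1-t}$ and $0<t<1$;
\item $L(aa^*)\ge0$ for $a\in\cG_{1/2}$;
\item $|L(w)|\le1$ for every monomial $w\in\cG_1$.
\end{enumerate}
For example, substitute a density matrix for $D$ and hermitian contractions for the $b_j$, and take the usual trace. In this example complex exponents make sense. The aim of this section is to show that they make sense for every graded trace.

Fix a graded trace $L$. For $k\ge1$ let
$$\Delta_k=\{\theta\in\R^k:\theta_1<\cdots<\theta_k<\theta_1+1\}.$$
Given $w=(j_1,\dots,j_k)$ and a rational $\theta\in\Delta_k$, place $b_{j_l}$ at the point $\theta_l$ of the circle $\R/\Z$. Cut the circle at an unoccupied rational point, and replace each arc of length $t$ by $D^t$. Let $F_w(\theta)$ be the value of $L$ at the resulting monomial. By (G1), it does not depend on the cut. It is invariant under rational rotations and under cyclic relabeling of the points.

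\begin{prop}\label{p:tube}
Each $F_w$ extends to a holomorphic function on $\Delta_k+\ii\R^k$ with $|F_w|\le1$.
\end{prop}

\subsection{Real analyticity}

For even $m$ and $a\in\cG_{1/m}$ let $\|a\|_m=L((aa^*)^{m/2})^{1/m}$. This is well defined by (G2), and $\|a^*\|_m=\|a\|_m$. Lemma \ref{l:young}, applied to scalar multiples of the $a_l$, gives H\"older's inequality
\begin{equation}\label{e:holder}
|L(a_1\cdots a_m)|\le\|a_1\|_m\cdots\|a_m\|_m .
\end{equation}
Expanding $\|a+b\|_m^m$ now shows that $\|\cdot\|_m$ is a seminorm. Let $E_m$ be the Banach space obtained by separation and completion. Monomials have norm at most $1$, and $E_2$ is a Hilbert space with $\langle a,b\rangle=L(ab^*)$. By \eqref{e:holder}, the form $L(a_1\cdots a_m)$ on $E_m^m$ and the product $E_m^{m/2}\to E_2$ are well defined and contractive.

\begin{lem}\label{l:one}
Let $\xi(s)$, $s\in(-r,r)\cap\Q$, be vectors in the unit ball of a Hilbert space, such that $\langle\xi(s),\xi(s')\rangle$ depends only on $s+s'$. Then $\xi$ extends to a holomorphic map from the strip $|\re z|<r$ into the unit ball.
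\end{lem}

\begin{proof}
Write $\langle\xi(s),\xi(s')\rangle=\kappa(s+s')$. Then $0\le\kappa\le1$, and $\kappa$ is midpoint convex on $(-2r,2r)\cap\Q$. Hence it is convex over $\Q$ and locally Lipschitz. Its continuous extension satisfies the hypothesis of (F2); let $\mu$ be the resulting measure. The functions $e^{s\lambda}\in L^2(\mu)$ have the same inner products as the $\xi(s)$. So there is a contraction $V$ on $L^2(\mu)$ with $Ve^{s\lambda}=\xi(s)$. Put $\xi(z)=Ve^{z\lambda}$, and note that $\|e^{z\lambda}\|^2=\kappa(2\re z)\le1$.
\end{proof}

\begin{lem}\label{l:real}
Suppose no two coordinates of $\theta^0\in\Delta_k$ differ by $\frac12$. Then $F_w$ agrees near $\theta^0$ with a real analytic function.
\end{lem}

\begin{proof}
Consider $\alpha\in\Q$ such that $\alpha$ and $\alpha+\frac12$ are not occupied by $\theta^0$. Let $v^\alpha\in\{0,1\}^k$ indicate the points on the arc $(\alpha,\alpha+\frac12)$. When $\alpha$ passes $\theta^0_l$, the vector $v^\alpha$ changes by the $l$th unit vector, because the antipode of $\theta_l^0$ is unoccupied. So we can choose a basis $v^1,\dots,v^k$ of $\R^k$ among the $v^\alpha$.

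Let $v^\alpha$ belong to this basis. For rational $\theta$ near $\theta^0$ and small rational $s$, cutting the circle at $\alpha$ and $\alpha+\frac12$ gives
$$F_w(\theta+sv^\alpha)=\langle\xi(s),\eta\rangle,\qquad\xi(s)=D^{t+s}uD^{t'-s}.$$
Here $\xi(s)$ and $\eta$ are monomials in $\cG_{1/2}$, and $u,t,t',\eta$ do not depend on $s$. The numbers $t,t'$ are bounded away from $0$ uniformly in $\theta$. By (G1),
$$\langle\xi(s),\xi(s')\rangle=L\big(D^{t+s}uD^{2t'-s-s'}u^*D^{t+s'}\big)$$
depends only on $s+s'$. By Lemma \ref{l:one}, $s\mapsto F_w(\theta+sv^\alpha)$ extends holomorphically, with bound $1$, to a strip whose width does not depend on $\theta$.

Write $\theta^0=\sum_ls^0_lv^l$ and $G(s)=F_w(\sum_ls_lv^l)$. For small $r>0$, the function $G$ is defined at the rational points of the cube $\max_l|s_l-s_l^0|\le r$. In each variable separately it extends holomorphically, with bound $1$, to the disc $|s_l-s_l^0|<2r$. By Cauchy's estimates $G$ is Lipschitz, so it extends to the whole cube. By Vitali's theorem the separate extensions persist.

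Joint analyticity follows by a classical argument (cf.\ \cite{Bro}). The function
$$G(s_1^0+r\cos\phi_1,\dots,s_k^0+r\cos\phi_k)$$
extends in each $\phi_l$ separately to a fixed strip $|\im\phi_l|\le c$, with bound $1$. Thus its Fourier coefficient at $\nu\in\Z^k$ has modulus at most $\exp(-c\max_l|\nu_l|)$. It is therefore real analytic, and so is $G$ near $s^0$.
\end{proof}

\subsection{Continuation to the tube}

\begin{lem}\label{l:strip}
Let $m\equiv2\pmod4$ and $I_m=(0,\frac1m)\setminus\{\frac1{2m}\}$. The map
$$\beta_j(s)=D^sb_jD^{1/m-s},\qquad s\in I_m\cap\Q,$$
extends to a holomorphic map from $I_m+\ii\R$ into the unit ball of $E_m$.
\end{lem}

\begin{proof}
Write $\beta=\beta_j$ and fix a real $s_0\in I_m$. Consider
\begin{align*}
K(s_1,\dots,s_m)&=L\big(\beta(s_1)\beta(s_2)^*\cdots\beta(s_{m-1})\beta(s_m)^*\big)\\
&=F_{(j,\dots,j)}\big(s_1,\tfrac2m-s_2,\tfrac2m+s_3,\tfrac4m-s_4,\dots,1-s_m\big).
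\end{align*}
At $s_1=\cdots=s_m=s_0$, the differences of the points lie in $\frac2m\Z+\{0,\pm2s_0\}$. None of them equals $\frac12$, since $\frac12\in\frac2m\Z+\frac1m$. By Lemma \ref{l:real} there is $r>0$ such that
$$K(s)=\sum_{\nu\in\N_0^m}K_\nu\prod_{l=1}^m\Big(\frac{s_l-s_0}r\Big)^{\nu_l}\quad\text{for }|s_l-s_0|<r,\qquad C:=\sum_\nu|K_\nu|<\infty .$$
For $|z-s_0|<r$ let $e(z)=\big((\frac{z-s_0}r)^q\big)_{q\ge0}\in\ell^2$. For a finite sum $y=\sum_sc_se(s)$ over rational $s$,
$$\Big\|\sum_sc_s\beta(s)\Big\|_m^m=\sum_\nu K_\nu\,y_{\nu_1}\overline{y_{\nu_2}}\cdots y_{\nu_{m-1}}\overline{y_{\nu_m}}\le C\|y\|_{\ell^2}^m .$$
Hence there is a bounded operator $V:\ell^2\to E_m$ with $Ve(s)=\beta(s)$. The formula $\beta(z)=Ve(z)$ extends $\beta$ holomorphically to the disc $|z-s_0|<r$.

Next we propagate this extension in the imaginary direction. Let $U$ be the disc $|z-s_0|<r/2$. The identity theorem and rotation invariance give
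$$K(z)=L\big(\beta(z_1)\beta(\bar z_2)^*\cdots\beta(\bar z_m)^*\big),\qquad K(z_1+u,z_2-u,\dots,z_m-u)=K(z),$$
the first on the whole polydisc, the second for $z\in U^m$ and $|u|<r/2$. Taking $u=\ii h$ with $h$ real, we obtain
\begin{equation}\label{e:iso}
\Big\|\sum_zc_z\beta(z+\ii h)\Big\|_m=\Big\|\sum_zc_z\beta(z)\Big\|_m\qquad(|h|<r/2)
\end{equation}
for all finite sums over $z\in U$. Since $\|\beta\|_m\le1$ at real points, it follows that $\|\beta\|_m\le1$ on the square $S=\{|\re z-s_0|<r/4,\ |\im z|<r/4\}$.

By the Hahn--Banach theorem and the identity theorem, the values of $\beta$ on any nonempty open subset of the disc have the same closed span $E$. So \eqref{e:iso} defines a surjective isometry $T$ of $E$ with $T\beta(z)=\beta(z+\ii r/4)$ for $z\in U$. The formula
$$\beta(z+\ii qr/4)=T^q\beta(z),\qquad z\in S,\ q\in\Z,$$
is consistent on overlaps. It extends $\beta$ to the strip $|\re z-s_0|<r/4$, with bound $1$. The extensions for different $s_0$ agree on overlaps, because they agree at rational points.
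\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tube}]
Let $\theta^0\in\Delta_k$. Choose $m\equiv2\pmod4$ such that all arcs between the points $\theta^0_l$ are longer than $1/m$. Choose $\alpha\in\Q$ with $2m(\theta^0_l-\alpha)\notin\Z$ for all $l$, and cut the circle at the points of $\alpha+\frac1m\Z$. For rational $\theta$ in a small open box $B$ around $\theta^0$ we get $F_w(\theta)=L(a_1\cdots a_m)$. Each factor is either $D^{1/m}$ or $\beta_{j_l}(\theta_l-\alpha_l)$, where $\alpha_l\in\Q$ is fixed and $\theta_l-\alpha_l\in I_m$. By Lemma \ref{l:strip} and \eqref{e:holder}, $F_w$ extends to $B+\ii\R^k$ with bound $1$. Extensions over intersecting boxes agree by the identity theorem.
\end{proof}

\section{Graded tracial moment problem}

In this section we show that every graded trace is approximated, in a given degree, by joint distributions of bounded operators.

\begin{thm}\label{t:moment}
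Let $L$ be a graded trace and $d\in\N$. On the homogeneous nc polynomials of degree $2d$ in $x_0,\dots,x_n$, the functional $p\mapsto L(p(\bx))$ is a limit of functionals
$$p\mapsto c\,\tau(p(X_0,\dots,X_n)),$$
where $c\ge0$ and the $X_j$ are self-adjoint elements of a tracial von Neumann algebra $(\cF,\tau)$.

If $L$ vanishes on $\cG_1\cap\pi^{-1}([\cR,\cR])$, then one can also arrange that $X_0$ commutes with $X_1,\dots,X_n$.
\end{thm}

\begin{proof}
For $g\in C_c^\infty(\R)$ let $\hat g(z)=\frac1{2\pi}\int g(s)e^{-zs}\,ds$. This entire function decays rapidly in vertical strips. Fourier inversion gives
\begin{equation}\label{e:conv}
\int_\R\hat g(z+\ii u)\,\hat h(z'-\ii u)\,du=\widehat{gh}(z+z'),\qquad\hat{\bar g}(\bar z)=\overline{\hat g(z)} .
\end{equation}

\emph{Step 1: A trace on monomials with cutoffs.}
Let $\cS=\bigoplus_wC_c^\infty(\R)^{\otimes(k+1)}$, where $w=(j_1,\dots,j_k)$ runs over all index words, including the empty one. We write elementary tensors as
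$$A=g_0b_{j_1}g_1\cdots b_{j_k}g_k ,$$
and think of $g_l$ as $g_l(\log D)$. Concatenation, with pointwise multiplication of adjacent functions, makes $\cS$ an algebra. The involution reverses the order and conjugates the functions. Put $F_\emptyset=L(D)$, and define a linear functional on $\cS$ by
\begin{equation}\label{e:Lambda}
\Lambda(A)=\int_{\R^k}F_w(z_1,\dots,z_k)\prod_{l=0}^k\hat g_l(z_{l+1}-z_l)\,dv .
\end{equation}
Here $z_0=0$, $z_{k+1}=1$, and $z_l=\theta_l+\ii v_l$ for $1\le l\le k$, with $0<\theta_1<\cdots<\theta_k<1$. By Proposition \ref{p:tube} the integral converges absolutely. By Cauchy's theorem it does not depend on $\theta$. If all $g_l$ come from a fixed finite set, then
\begin{equation}\label{e:growth}
|\Lambda(A)|\le C^{k+1},
\end{equation}
where $C$ bounds the $L^1$ and $L^\infty$ norms of their transforms on the lines $\re z=t$, $0\le t\le1$.

Let $k\ge1$. By rotation invariance, $F_w(z)=\tilde F_w(\zeta)$ depends only on the gaps $\zeta_l=z_{l+1}-z_l$ for $1\le l<k$ and $\zeta_k=1+z_1-z_k$. Integrating \eqref{e:Lambda} along the direction $(1,\dots,1)$ by means of \eqref{e:conv} gives
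\begin{equation}\label{e:gaps}
\Lambda(A)=\int_{\zeta_1+\cdots+\zeta_k=1}\tilde F_w(\zeta)\,\hat g_1(\zeta_1)\cdots\hat g_{k-1}(\zeta_{k-1})\,\widehat{g_kg_0}(\zeta_k).
\end{equation}
The real parts of the $\zeta_l$ are arbitrary fixed positive numbers with sum $1$. The measure is Lebesgue measure in any $k-1$ of the imaginary parts. This expression is invariant under cyclic permutations of the pairs $(j_1,g_1),\dots,(j_k,g_kg_0)$. Therefore $\Lambda(AB)=\Lambda(BA)$ for all $A,B\in\cS$.

\emph{Step 2: Positivity.}
Consider finitely many elementary tensors, and choose $m\equiv2\pmod4$ such that each has at most $m/2$ letters $b_j$. For $\re z_l\in\frac{l-1}m+(0,\frac1{2m})$ put
$$\xi_w(z)=\beta_{j_1}(z_1)\,\beta_{j_2}\big(z_2-\tfrac1m\big)\cdots\beta_{j_k}\big(z_k-\tfrac{k-1}m\big)\,(D^{1/m})^{m/2-k}.$$
This is a holomorphic function with values in the unit ball of $E_2$. Let $w'$ be another word, of length $k'$, and let $w'^*$ be its reverse. Then
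\begin{equation}\label{e:kernel}
\langle\xi_w(z),\xi_{w'}(z')\rangle=F_{ww'^*}(z_1,\dots,z_k,1-\bar z'_{k'},\dots,1-\bar z'_1),
\end{equation}
since both sides are holomorphic in $(z,\bar z')$ and agree at rational points. For $u\in\R$ define
$$\Xi_A(u)=\int_{\R^k}\xi_w(z)\prod_{l=0}^k\hat g_l(z_{l+1}-z_l)\,dv\in E_2,$$
where now $z_0=0$, $z_{k+1}=\frac12+\ii u$ and $z_l=\frac{l-1}m+\frac1{4m}+\ii v_l$. By \eqref{e:conv},
$$\int_\R\hat g_k(\tfrac12+\ii u-z_k)\,\overline{\hat g'_{k'}(\tfrac12+\ii u-z'_{k'})}\,du=\widehat{g_k\bar g'_{k'}}(1-\bar z'_{k'}-z_k).$$
Together with \eqref{e:kernel}, \eqref{e:Lambda} and Fubini's theorem, this yields
$$\Lambda(AA'^*)=\int_\R\langle\Xi_A(u),\Xi_{A'}(u)\rangle\,du$$
for any two of the given tensors. These numbers form a Gram matrix. Hence $\Lambda(BB^*)\ge0$ for all $B\in\cS$.

\emph{Step 3: A tracial von Neumann algebra.}
Let $\chi_0,\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1_{[0,1]}\le\chi_0\le1$, and put $\chi_1=\cdots=\chi_n=\chi$. For $T>0$ let
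$$\gamma_j(s)=e^{\delta s/2}\chi_j(s/T),\qquad Y_j=\gamma_jb_j\gamma_j\in\cS_\sa .$$
Choose a real $e\in C^\infty_c(\R)$ that equals $1$ on the supports of all $\gamma_j$, so that $eY_j=Y_je=Y_j$. By Steps 1 and 2, $\varphi(p)=\Lambda(e\,p(\uY)\,e)$ is a positive trace on $\C\langle x_0,\dots,x_n\rangle$. By \eqref{e:growth} and (F1), there are $c\ge0$, $(\cF,\tau)$ and $\uX\in\cF_\sa^{n+1}$ such that
\begin{equation}\label{e:rep}
\Lambda(p(\uY))=c\,\tau(p(\uX))\qquad\text{whenever }p(0)=0 .
\end{equation}
If $c=0$ we take $\uX=0$.

\emph{Step 4: Averaging over scales.}
Let $k=2d$ and $w=(j_1,\dots,j_k)$. Then $Y_{j_1}\cdots Y_{j_k}$ is an elementary tensor with $g_l(s)=e^{t_ls}\psi_l(s/T)$. Here $t_0=t_k=\delta/2$, the other $t_l$ equal $\delta$, and $\psi_0\cdots\psi_k=\chi_{j_1}^2\cdots\chi_{j_k}^2$. Since $\sum_lt_l=1$, we may take $\theta_l=t_0+\cdots+t_{l-1}$ in \eqref{e:Lambda}. We have $\hat g_l(t_l+\ii u)=T\hat\psi_l(\ii Tu)$. Rescaling $v$ gives
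$$\frac1T\Lambda(Y_{j_1}\cdots Y_{j_k})=\int_{\R^k}F_w(\theta+\ii v/T)\prod_{l=0}^k\hat\psi_l\big(\ii(v_{l+1}-v_l)\big)\,dv,$$
where $v_0=v_{k+1}=0$. Now $F_w(\theta)=L(\bx_{j_1}\cdots\bx_{j_k})$. Dominated convergence and \eqref{e:conv} give
$$\lim_{T\to\infty}\frac{2\pi}T\Lambda(Y_{j_1}\cdots Y_{j_k})=L(\bx_{j_1}\cdots\bx_{j_k})\int_\R\chi_{j_1}^2\cdots\chi_{j_k}^2\,ds .$$
The last integral tends to $1$ as $\chi$ and $\chi_0$ tend to $1_{[0,1]}$ in $L^1$. In view of \eqref{e:rep}, this proves the first assertion.

\emph{Step 5: Commutation.}
Assume that $L$ vanishes on $\cG_1\cap\pi^{-1}([\cR,\cR])$, and let $j\ge1$. Under $\pi$, the letter $b_0$ acts as $D^{-\delta}$. So for rational gaps $\zeta$, the monomials of types $(j,0,j,0)$ and $(j,j,0,0)$ are sent, modulo commutators, to
$$b\,\rho^{ds}\,b\,\rho^{d(1-2\delta-s)},\qquad b=\rho^{-1/4}x_j\rho^{-1/4},$$
with $s=\zeta_1+\zeta_2-\delta$ and $s=\zeta_1$, respectively. By the identity theorem there is one bounded holomorphic function $G$ on the strip $-\delta<\re s<1$ such that
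$$\tilde F_{(j,0,j,0)}(\zeta)=G(\zeta_1+\zeta_2-\delta),\qquad\tilde F_{(j,j,0,0)}(\zeta)=G(\zeta_1).$$
Let $h=\gamma_j^2$. Since $\chi_0\chi=\chi$, the transforms of $h\gamma_0^2$ and $h\gamma_0^4$ are $\hat h(z-\delta)$ and $\hat h(z-2\delta)$. We apply \eqref{e:conv} in \eqref{e:gaps}. For the first word we merge the gaps $\zeta_1,\zeta_2$ and the gaps $\zeta_3,\zeta_4$. For the second we merge $\zeta_2,\zeta_3,\zeta_4$. The result is
$$\Lambda(Y_jY_0Y_jY_0)=\int_{\re s=1/4}G(s)\,\hat h(s)\,\hat h(1-2\delta-s)\,d(\im s)=\Lambda(Y_j^2Y_0^2).$$
By \eqref{e:rep}, $\tau([X_0,X_j][X_0,X_j]^*)=0$. So the operators from Step 3 satisfy $[X_0,X_j]=0$.
\end{proof}

\section{Strictly trace-positive polynomials}

This section derives Theorems \ref{t:a} and \ref{t:b} from Theorem \ref{t:moment} by convex duality, and lists some consequences.

\subsection{A Positivstellensatz with uniform denominators}

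\begin{thm}\label{t:main}
A self-adjoint $f\in\cx$ of degree at most $2d$ is trace-positive if and only if $f+\ve\rho^d\in\Theta^2\cR$ for all $\ve>0$.
\end{thm}

\begin{proof}
$(\Leftarrow)$ Evaluate, take the trace, and let $\ve\to0$.

$(\Rightarrow)$ Suppose $f+\ve\rho^d\notin\Theta^2\cR$, and let $V=\pi(\cG_1)$. By Lemma \ref{l:unit}, $\rho^d$ is an order unit for the cone $V_\sa\cap\Theta^2\cR$ in $V_\sa$. By (F3) there is a functional $\phi$ that is nonnegative on this cone, with $\phi(\rho^d)=1$ and $\phi(f)\le-\ve$. Extend it complex-linearly to $V$.

The space $V\cap[\cR,\cR]$ is closed under the involution, and its self-adjoint elements lie in the cone together with their negatives. Hence $\phi$ vanishes on it. So $L=\phi\circ\pi$ satisfies (G1), (G2) and the additional hypothesis of Theorem \ref{t:moment}. It satisfies (G3) by Lemma \ref{l:unit}.

Write $f=\sum_wf_ww$ and let $f^h=\sum_wf_wx_0^{2d-|w|}w$. Then $L(f^h(\bx))=\phi(f)\le-\ve$. By Theorem \ref{t:moment}, we reach a contradiction once we show that $\tau(f^h(X_0,\dots,X_n))\ge0$ whenever $X_0$ commutes with all $X_j$.

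We may assume that $X_0,\dots,X_n$ generate $\cF$, so that $X_0$ is central. It is a norm limit of invertible self-adjoint central elements $Z$. For each of them, $\tau(Z^{2d}\,\cdot\,)$ is a positive multiple of a faithful normal tracial state. Therefore
$$\tau(f^h(Z,X_1,\dots,X_n))=\tau\big(Z^{2d}f(Z^{-1}X_1,\dots,Z^{-1}X_n)\big)\ge0 .$$
Letting $Z\to X_0$ completes the proof.
\end{proof}

\begin{exa}\label{ex:motzkin}
By \cite[Proposition 6.8]{KSV}, the polynomial
$$h=x_2^2x_1^2x_2^2+x_1^2x_2^2x_1^2+x_3^6-3x_1x_2x_3^2x_2x_1$$
is trace-positive. So $h+\ve\rho^3$ is strictly trace-positive and lies in $\Theta^2\cR$. For small $\ve$ it does not lie in the cone $\cK$ of \cite{KSV}. Indeed, let the variables in a certificate commute, clear the denominators and take leading forms. Then $(t_1t_2t_3)^{2k}(H+\ve|t|^6)$ is a sum of squares for some $k$, where $H$ is the Motzkin form. Hence so is $H+\ve|t|^6$. This fails for small $\ve$, because $H$ lies outside the closed cone of sextic sums of squares.
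\end{exa}

\begin{rem}
Strictness cannot be removed by admitting other denominators or radicals. For large $n$, the set of trace-positive polynomials with coefficients in $\Q(\ii)$ is coRE-hard by \cite{MSZ}, after splitting the variables there into real and imaginary parts. So this set is not recursively enumerable. On the other hand, the polynomials that admit an algorithmically verifiable certificate of any given type form a recursively enumerable set.
\end{rem}

\subsection{Truncated moments, optimization and products of traces}

The truncated tracial moment problem was introduced in \cite{BK2}, where representations by matrices are related to flat extensions. Up to closure, we obtain a solution for von Neumann algebras with no rank or norm condition.

\begin{cor}\label{c:moment}
Let $\varphi$ be a real linear functional on the self-adjoint nc polynomials of degree at most $2d$, with $\varphi(1)=1$. Then $\varphi$ is a limit of functionals $p\mapsto\tau(p(\uX))$ if and only if it is nonnegative on the polynomials in $\Theta^2\cR$ of degree at most $2d$.
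\end{cor}

\begin{proof}
Necessity is clear. The functionals $p\mapsto\tau(p(\uX))$ form a convex set, as one sees by taking direct sums. If $\varphi$ lies outside its closure, then $\varphi(f)<0$ for some trace-positive $f$. Thus $\varphi(f+\ve\rho^d)<0$ for small $\ve$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{cor}\label{c:opt}
Let $f$ be self-adjoint of degree $2d$. Suppose its leading form $f_{2d}$ is such that $f_{2d}-c\sum_jx_j^{2d}$ is trace-positive for some $c>0$. Then
$$\inf_{(\cF,\tau),\uX}\tau(f(\uX))=\sup\{\lambda\in\R:f-\lambda\in\Theta^2\cR\}.$$
\end{cor}

\begin{proof}
The inequality $\ge$ is clear. Let $\lambda$ be smaller than the infimum. Then $f-\lambda-\eta$ is trace-positive for some $\eta>0$. By the inequalities of H\"older and Young, so is $f-\lambda-c'\rho^d+C$ for some $c',C>0$. A convex combination of the two shows that $f-\lambda$ is strictly trace-positive.
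\end{proof}

Bounding the order of the root and the length of the words in a certificate turns the right-hand side into a semidefinite program. These programs therefore converge to the global trace minimum.

The next statement is a multivariate relative of the certificate for univariate trace polynomials in \cite{KPV}.

\begin{cor}\label{c:polya}
Let $p_1,\dots,p_l$ be self-adjoint nc polynomials of degree at most $2d$, and let $P$ be a real homogeneous polynomial of degree $k$ in $l$ commuting variables. Put $\Phi=P(\tau(p_1),\dots,\tau(p_l))$. Suppose there is $\ve>0$ such that $\Phi\ge\ve\,\tau(\rho^d)^k$ at all tuples. Then for some $r\in\N$, the function $\tau(\rho^d)^r\Phi$ is a sum of products of functions $\tau(ss^*)$ with $s\in\cR$.
\end{cor}

\begin{proof}
Work in the affine space of functionals $\varphi$ on self-adjoint polynomials of degree at most $2d$ with $\varphi(\rho^d)=1$. Let $K$ be the closure of the convex set of functionals $p\mapsto\tau(p(\uX))/\tau(\rho(\uX)^d)$. It is compact, and it is cut out by the inequalities $\varphi(g)\ge0$ with $g$ strictly trace-positive of degree $2d$. The polynomial $P(\varphi(p_1),\dots,\varphi(p_l))$ is positive on $K$. By compactness it is positive on a polytope defined by finitely many of these inequalities, and this polytope contains $K$ in its interior. By Handelman's theorem \cite{Han}, a polynomial that is positive on a polytope with nonempty interior is a nonnegative combination of products of the defining affine functions. Homogenize this identity with $\varphi(\rho^d)$, and apply Theorem \ref{t:main} to each $g$.
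\end{proof}

\subsection{A certificate without roots or denominators}

If $y$ commuted with the $x_j$, the following statement would be a homogenized tracial version of the perturbation theorem of Lasserre and Netzer \cite{LN}; compare \cite[Theorem 7.2]{KSV}. Its content is that no commutation is needed.

\begin{thm}\label{t:free}
Let $f\in\cx$ be self-adjoint and homogeneous of degree $2d$. Put
$$f_N=f(y^Nx_1y^N,\dots,y^Nx_ny^N),\qquad\Omega_N=y^{4dN}+\sum_{j=1}^n(yx_jy)^{2dN},$$
where $y=y^*$. Then $f$ is trace-positive if and only if for every $\ve>0$ there is $N\in\N$ with $f_N+\ve\Omega_N\in\Theta^2\C\langle\ux,y\rangle$.
\end{thm}

\begin{proof}
$(\Leftarrow)$ Setting $y=1$ gives $\tau(f(\uX))\ge-\ve(n+1)$ for all tuples of contractions. Let $\ve\to0$ and use homogeneity.

$(\Rightarrow)$ Suppose that for some $\ve$ no $N$ works. Put $m=2dN$. Let $W_N$ be the span of the words with exactly $2m$ letters $y$, in which cyclically consecutive letters from $\ux$ are separated by a positive even power of $y$. Then $f_N,\Omega_N\in W_N$. Each such word $w$ is a cyclic permutation of a product of $m$ factors from $y^2,yx_1y,\dots,yx_ny$. So $\re(\omega w)\preceq\Omega_N$ for $|\omega|=1$, by Lemma \ref{l:young}.

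As in the proof of Theorem \ref{t:main}, (F3) yields a functional $\phi_N$ on $W_N$ that is nonnegative on the squares in $W_N$ and vanishes on the commutators in $W_N$. It satisfies $|\phi_N(w)|\le1$ on words, and $\phi_N(f_N)\le-\ve$.

Substitute $D^t\mapsto y^{2mt}$, $b_0\mapsto0$ and $b_j\mapsto x_j$ for $j\ge1$. For $N=l!$ with $l$ large, this is defined on any given monomial of $\cG_1$ and sends it into $W_N$. It sends $f(\bx_1,\dots,\bx_n)$ to $f_N$. There are countably many monomials, so a subsequence of the $\phi_{l!}$ converges pointwise to a functional $L$ on $\cG_1$. This is a graded trace with $L(f(\bx_1,\dots,\bx_n))\le-\ve$. By Theorem \ref{t:moment}, $f$ is not trace-positive.
\end{proof}

\section{Trace inequalities with radicals}

In this section Theorem \ref{t:main} is extended to inequalities that involve nested rational powers.

We work in the $*$-algebra of all functions that assign an element of $\cF$ to each $(\cF,\tau)$ and $\uX\in\cF_\sa^n$. Let $(\cP_t)_{t\in\Q_{\ge0}}$ be the smallest increasing family of $*$-closed subspaces such that
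$$1\in\cP_0,\qquad x_j\in\cP_1,\qquad\cP_s\cP_t\subseteq\cP_{s+t},\qquad|a|^r\in\cP_{rt}\ \text{ for }a\in\cP_t,\ r\in\Q_{>0}.$$
The elements of $\cP_t$ are the {\bf radical polynomials} of degree at most $t$. The algebra $\cQ$ of {\bf regular radical functions} is the smallest unital $*$-algebra that contains the $x_j$ and is closed under $a\mapsto|a|^r$ for $r\in\Q_{>0}$ and under $a\mapsto(1+|a|)^{-1}$.

\begin{exa}
Positive operators can be entered as $|x_j|$, and general ones as $x_j+\ii x_k$. Let $A,A',B,B'$ be positive and $K$ general. For rational $r\ge1$, $q>0$ and $0<s<1$, the radical polynomials
\begin{gather*}
(B^{r/2}A^rB^{r/2})^q-(B^{1/2}AB^{1/2})^{rq}\in\cP_{2rq},\\
\re\big(K^*(A+A')^sK(B+B')^{1-s}-K^*A^sKB^{1-s}-K^*A'^sKB'^{1-s}\big)\in\cP_3
\end{gather*}
are trace-positive. These statements are the Araki--Lieb--Thirring inequality \cite{Kos2} and Lieb's concavity theorem \cite{Kos1}.
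\end{exa}

Below, $\|A\|_q=\tau(|A|^q)^{1/q}$ for $0<q<\infty$, and $\tau$ may be any positive multiple of a tracial state. We use H\"older's inequality and the quasi-triangle inequality for all positive exponents \cite{FK}. We also use Ricard's estimate \cite{Ric}: for $0<\vartheta<1$ and $q>0$ there is a constant $C$, depending only on $\vartheta$ and $q$, such that
\begin{equation}\label{e:ricard}
\|A^\vartheta-B^\vartheta\|_{q/\vartheta}\le C\|A-B\|_q^\vartheta\qquad\text{for all }A,B\ge0 .
\end{equation}

\begin{thm}\label{t:radical}
Let $p\in\Q_{>0}$. A self-adjoint $f\in\cP_p$ is trace-positive if and only if $f+\ve\rho^{p/2}\in\Theta^2\cQ$ for all $\ve>0$.
\end{thm}

\begin{proof}
Only the forward implication needs proof. We encode the radicals by new variables and polynomial relations, and penalize the relations.

\emph{Step 1: New variables.}
Let $x_j^\pm=\frac12(|x_j|\pm x_j)\in\cP_1$. Fix a finite sequence of operations that builds $f$, $\rho^{p/2}$ and all $|x_j^\pm|^p$ as elements of $\cP_p$. Its intermediate results are called \emph{nodes}, and each node comes with a degree bound. Nodes of degree $0$ are constants. Choose a rational $\delta>0$ such that $1$, $p/2$ and all these degree bounds are even multiples of $\delta$. Then $p=2d\delta$ with $d$ even. (The earlier meaning of $\delta$ is not used in this proof.)

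We introduce self-adjoint variables, each standing for a function in $\cP_\delta$. Every node $a$ of degree $k\delta$ will be represented by an nc polynomial $A$ of degree at most $k$ in these variables.
\begin{itemize}
\item The variables $z_{j,\pm}$ stand for $(x_j^\pm)^\delta$. The node $x_j$ is represented by $z_{j,+}^{1/\delta}-z_{j,-}^{1/\delta}$.
\item Linear combinations, products and adjoints are represented in the obvious way.
\item For an operation $a\mapsto|a|^r$, with $a$ of degree $k\delta>0$, introduce a \emph{root variable} $z$ standing for $|a|^{1/k}$. Represent $|a|^r$ by the even power $z^{rk}$, and record the \emph{root relation} $z^{2k}-A^*A$.
\end{itemize}
Let $h=1+\sum z^{2d}$, where the sum runs over the root variables. As a function, $h\in\cP_p$. Normalize $\tau$ so that $\tau(\rho(\uX)^{p/2})=1$. Then $\|a(\uX)\|_{p/t}$ is bounded for each $a\in\cP_t$ with $t>0$, by induction and H\"older's inequality. So $C_1\rho^{p/2}-h$ is trace-positive for some $C_1>0$.

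\emph{Step 2: Lowering the degree of the relations.}
A root relation can have degree larger than $2d$, and then it cannot be penalized directly. Let $V_l$ be the column of all products of $l$ factors, each being $1$ or a variable from Step 1. Thus $V_0=1$ and $V_l=M_lV_{l-1}$, where $M_l$ is a stack of blocks $zI$, with $z$ running over $1$ and the variables. A root relation has the form $cV_l$, where $l=2k$ and $c$ is a scalar row.

As functions, $V_l^*V_l\ge1$. So $P_l=V_l(V_l^*V_l)^{-1}V_l^*$ is a projection with entries in $\cQ$. Put $B_l=M_lP_{l-1}$. Since $B_l$ is $V_l$ times a row, we have $P_lB_l=B_l$. Therefore the following identities hold in $\cQ$:
\begin{equation}\label{e:quad}
M_1-B_1=0,\qquad(M_{l+1}-B_{l+1})B_l=0,\qquad cB_l=0\ \text{ for each root relation }cV_l .
\end{equation}
Only finitely many $l$ are needed. Introduce further self-adjoint variables for the real and imaginary parts of the entries of these $B_l$. The entries of the left-hand sides in \eqref{e:quad} become nc polynomials $q$ of degree at most $e_q$, where $e_q$ is $1$, $2$ and $1$ in the three cases. In the free algebra,
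\begin{equation}\label{e:tele}
\begin{split}
cV_l={}&cM_l\cdots M_2(M_1-B_1)+(cB_l)B_{l-1}\cdots B_1\\
&+\sum_{i=1}^{l-1}cM_l\cdots M_{i+2}\big((M_{i+1}-B_{i+1})B_i\big)B_{i-1}\cdots B_1 .
\end{split}
\end{equation}
Let $Q=\sum_q(qq^*)^{d/e_q}$, which has degree at most $2d$. Let $\sigma$ be $1$ plus the sum of the squares of all variables from Steps 1 and 2.

\emph{Step 3: Penalization.}
Let $g$ be $f$ or $C_1\rho^{p/2}-h$. Let $G$ be the real part of the polynomial that represents $g$; it has degree at most $2d$. Fix $\ve>0$. We claim that $G+\ve\sigma^d+\nu Q$ is trace-positive for some $\nu\in\N$.

Suppose not. For each $\nu$ take a tuple $\uZ$ at which the trace is negative, and rescale the trace so that $\tau(\sigma(\uZ)^d)=1$. Then $\tau(1)\le1$, and all entries of $\uZ$ have $\|\cdot\|_{2d}\le1$. So $\|A(\uZ)\|_{2d/k}$ is bounded in $\nu$ for every polynomial $A$ of degree at most $k$. In particular $\tau(G(\uZ))$ is bounded. It follows that
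$$\tau(G(\uZ))\le-\ve,\qquad\tau(Q(\uZ))\to0\quad(\nu\to\infty).$$
Hence $\|q(\uZ)\|_{2d/e_q}\to0$ for all $q$. By \eqref{e:tele} and H\"older's inequality, every root relation $z^{2k}-A^*A$, evaluated at $\uZ$, tends to $0$ in $\|\cdot\|_{d/k}$.

Put $X_j=Z_{j,+}^{1/\delta}-Z_{j,-}^{1/\delta}$. We show by induction that
$$\|A(\uZ)-a(\uX)\|_{2d/k}\to0$$
for every node $a$ of degree $k\delta>0$. This is trivial for $x_j$. It passes to linear combinations, products and adjoints, and to larger degree bounds because $\tau(1)\le1$. Consider an operation $a\mapsto|a|^r$, and let $Z$ be the value of its root variable. The induction hypothesis and the root relation give $\|Z^{2k}-|a(\uX)|^2\|_{d/k}\to0$. By \eqref{e:ricard} with $\vartheta=1/2k$,
$$\big\||Z|-|a(\uX)|^{1/k}\big\|_{2d}\to0 .$$
Raising to the even power $rk$ completes the induction. Raising to the power $2d$ gives the same convergence for $h$ in $\|\cdot\|_1$.

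Consequently $\tau(G(\uZ))-\tau(g(\uX))\to0$. This contradicts $\tau(g(\uX))\ge0$, and proves the claim.

Now apply Theorem \ref{t:main} to $G+\ve\sigma^d+\nu Q$, with $\sigma$ in the role of $\rho$. In the certificate, replace each variable by the function it stands for. The powers $\sigma^t$ become elements of $\cQ$, and $Q$ becomes $0$. Since $\ve$ was arbitrary, we obtain in $\cQ$
\begin{equation}\label{e:two}
0\preceq f+\ve\sigma^d,\qquad h\preceq C_1\rho^{p/2}+\ve\sigma^d\qquad\text{for all }\ve>0 .
\end{equation}

\emph{Step 4: Conclusion.}
It remains to compare $\sigma^d$ with $\rho^{p/2}$ in $\cQ$. The function $z_{j,\pm}$ coincides with the root variable of the operation $x_j^\pm\mapsto|x_j^\pm|^p$. An entry $u$ of $B_l$ is $z$ times an entry of a projection, where $z$ is $1$ or a variable from Step 1. So $z^2-uu^*$ is a positive function, hence a square in $\cQ$. By Lemma \ref{l:mono}, $(uu^*)^d\preceq z^{2d}$.

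Expand $\sigma^d$ into products of $2d$ factors of the form $z$, $u$ or $u^*$. Lemma \ref{l:young} then gives $\sigma^d\preceq C_2h$ for some $C_2>0$. The second inequality in \eqref{e:two}, with $\ve=1/(2C_2)$, yields $h\preceq2C_1\rho^{p/2}$. Therefore $\sigma^d\preceq2C_1C_2\rho^{p/2}$, and the first inequality in \eqref{e:two} proves the theorem.
\end{proof}

\end{document}
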